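\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of the Liouville property for a quasilinear elliptic
equation with supercritical source gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidaut-V\'eron proved that the positive $C^1$ solutions of
$-\Delta_m u=u^p|\nabla u|^q$ in $\R^N$ are constant when $1<m<N$, $q\ge m$
and $p\ge0$. We give a short proof of this theorem. For $q>m$ it consists in
writing the first and second order conditions at two maximum points. The first
maximum limits the growth of $u$ at infinity, and the second shows that a
solution with this growth is constant. No gradient estimate, iteration or
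Harnack inequality is involved. The argument also allows a variable
coefficient in front of the source term.
\end{abstract}

\tableofcontents

\section{Introduction}

This note deals with the positive solutions of
\begin{equation}\label{eq}
-\Delta_m u:=-\operatorname{div}\big(|\nabla u|^{m-2}\nabla u\big)
=u^p|\nabla u|^q\qquad\text{in }\R^N,
\end{equation}
where $1<m<N$, $p\ge0$ and $q\ge m$. A solution is a function
$u\in C^1(\R^N)$ which satisfies \eqref{eq} weakly, with test functions in
$C^1_c(\R^N)$. The Liouville property is the statement that the only positive
solutions are the constants.

For $q=0$ one recovers the Lane--Emden equation, which has no positive solution
below the Sobolev exponent, by Gidas and Spruck \cite{GS} for $m=2$ and by
Serrin and Zou \cite{SZ} in general. For $p=0$ one has a Hamilton--Jacobi
equation, whose entire solutions are constant as soon as $q>m-1$; see Lions
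\cite{Li} for $m=2$ and \cite{BGV14} for the other values of $m$.

When both factors are present and $m=2$, the range $q\le2$ was investigated in
\cite{BGV19}, and Filippucci, Pucci and Souplet \cite{FPS} showed that
\emph{bounded} positive solutions are constant if $q>2$. Bidaut-V\'eron then
removed the boundedness assumption and reached every $m$.

\begin{theorem}[{\cite[Theorem 1.1]{BV}}]\label{main}
Let $1<m<N$, $q\ge m$ and $p\ge0$. Then every positive $C^1$ solution of
\eqref{eq} in $\R^N$ is constant.
\end{theorem}

For $q>m$, the proof in \cite{BV} has four stages: a Bernstein computation for
a power of $u$, an estimate of Osserman type, a bootstrap on the radii, and the
two halves of the Harnack inequality, applied to $u-\inf u$ and to a large
power of it. The later treatments of unbounded solutions that we know also
start by differentiating the equation. Chang, Hu and Zhang \cite{CHZ} use the
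Bernstein method, and so does Lu \cite{Lu}, who obtains all $q\ge5/3$ when
$m=2$. Wu, Yan and Zhu \cite{WYZ} extend the Liouville property to $q\ge m-1$,
referring to \cite{BV} for $q\ge m$. Sun, Wang and Zhang \cite{SWZ} handle the
source $e^u|\nabla u|^q$ by Nash--Moser iteration and the two halves of the
Harnack inequality. They also report results of Lu and Zhu on general product
nonlinearities, which we know only through their account.

Our aim is a simpler proof of Theorem \ref{main}. For $q>m$ it uses one outside
fact, shared with the Bernstein method: $u$ is of class $C^2$ where
$\nabla u\neq0$. The rest is calculus, and is contained in Sections
\ref{tools} and \ref{proofs}. As the source term is not differentiated, the
same lines give the following extension.

\begin{theorem}\label{coef}
Let $q>m>1$ and $p\ge0$. Let $a$ be locally H\"older continuous in $\R^N$, with
$a_1\le a\le a_2$ for some constants $a_1,a_2>0$. Then every positive $C^1$
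solution of $-\Delta_m u=a(x)u^p|\nabla u|^q$ in $\R^N$ is constant.
\end{theorem}

Our two devices have a history. Comparison with the cusp
$|x-y|^{(q-2)/(q-1)}$ is the method of Capuzzo Dolcetta, Leoni and Porretta
\cite{CLP} for the H\"older regularity of superquadratic Hamilton--Jacobi
inequalities; see also Barles \cite{Ba}. Doubling the variables with a concave
modulus is due to Ishii and Lions \cite{IL}, and we carry it out by a
reflection, as in the coupling of Lindvall and Rogers \cite{LR}; see \cite{AMP}
for the link between the two. The Ishii--Lions method was applied to Liouville
theorems in \cite{BQT}. The closest work is that of Bhakta, Biswas and
Filippucci \cite[Theorem 3]{BBF}, who treat \emph{bounded} solutions of
equations with the sum of two operators of $m$-Laplace type, using essentially
the function \eqref{Phi} below. What we add is the growth estimate of Lemma
\ref{growth}, and the observation that it can replace boundedness in the
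doubling argument.

Section \ref{qm} disposes of the case $q=m$. Section \ref{ideas} explains the
idea for $q>m$ and fixes the notation. Theorem \ref{main} is proved in Section
\ref{proofs}, and Theorem \ref{coef} in Section \ref{ext}.

\section{The case $q=m$}\label{qm}

Here, as in \cite{BV}, a classical change of unknown removes the source term.
Put
\[
g(t)=\frac{t^{p+1}}{p+1},\qquad U=\int_0^{u}e^{g(t)/(m-1)}\,dt ,
\]
so that $|\nabla U|^{m-2}\nabla U=e^{g(u)}|\nabla u|^{m-2}\nabla u$. Testing
\eqref{eq} with $e^{g(u)}\varphi$, where $\varphi\in C_c^1(\R^N)$, gives
$\int|\nabla U|^{m-2}\nabla U\cdot\nabla\varphi\,dx=0$. Thus $U$ is positive
and $m$-harmonic. By the classical Liouville theorem, a nonnegative
$m$-harmonic function in $\R^N$ is constant (see \cite{Se} or
\cite[Chapter 6]{HKM}). Hence $U$ is constant, and so is $u$.

\section{Main arguments of the proof}\label{ideas}

From now on $q>m$ and $u$ is a positive solution of \eqref{eq}. We set
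\[
k=q+1-m>1,\qquad \alpha=1-\frac1k\in(0,1),\qquad \gamma=\frac{p+k}{k-1}>1,
\qquad M(R)=\max_{\overline B_R}u .
\]

\subsection{Ideas in the case $m=2$}

Suppose that the graph of $u$ is touched by a cusp $c-K|x-y|^\alpha$, at a
distance $r$ from its vertex, where the slope is $s$. The second derivatives of
the cusp are of order $s/r$, while the source term equals
$u^p(\alpha K)^k\,s/r$. So the size of $u^pK^k$ decides which side of the
equation dominates.

If $u^pK^k$ is large, the source dominates and the cusp cannot touch $u$ from
below. Therefore $u$ cannot fall quickly from a high value, and this limits its
growth. We apply this to $\ln(1+u)$ rather than to $u$. The logarithm keeps the
value of $u$ at the contact point comparable to its value at the vertex, and it
yields $M(R)^\gamma=o(R)$, slightly better than the bound $O(R)$ suggested by
scaling.

If $u^pK^k$ is small, the source is negligible. Then, as for a harmonic
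function, the concavity of $r^\alpha$ prevents $u(x)-u(y)-K|x-y|^\alpha$ from
having a positive maximum. To localize this in $B_R$ one needs
$K\gg M(R)R^{-\alpha}$. The two requirements on $K$ are compatible precisely
when $M(R)^\gamma=o(R)$, and they force $K\to0$. So $u$ is constant.

\subsection{Some tools}\label{tools}

For a unit vector $\nu$ let
\[
\cL_\nu w=\Delta w+(m-2)D^2w(\nu,\nu).
\]
The matrix of this operator has eigenvalues $1$ and $m-1$. Hence
$\cL_\nu w\le0$ at a local maximum of a $C^2$ function $w$.

We recall a standard regularity fact: \emph{$u$ is of class $C^2$ in the open
set $G=\{\nabla u\ne0\}$.} Indeed $\Delta_mu$ is locally bounded, so $\nabla u$
is locally H\"older continuous \cite{DB,To}. Near a point of $G$ the equation
is then uniformly elliptic with H\"older data, and the Schauder estimate
\cite[Theorem 8.32]{GT} applies to the difference quotients of $u$. Dividing
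\eqref{eq} by $|\nabla u|^{m-2}$, we get
\begin{equation}\label{nd}
-\cL_\nu u=u^p|\nabla u|^{k+1}\quad\text{in }G,
\qquad\text{with }\nu=\frac{\nabla u}{|\nabla u|}.
\end{equation}

Next consider the cusp $h(z)=K|z|^\alpha$, where $K>0$. Given $x\neq y$, we
always write
\[
r=|x-y|,\qquad e=\frac{x-y}{r},\qquad s=\alpha Kr^{\alpha-1}.
\]
At the point $x-y$ there holds
\begin{equation}\label{cusp}
\nabla h=se,\qquad D^2h=\frac sr\big(I-(2-\alpha)\,e\otimes e\big),
\end{equation}
and the choice of $\alpha$ gives
\begin{equation}\label{crit}
rs^k=(\alpha K)^k .
\end{equation}

\section{Proof of the main result}\label{proofs}

\subsection{Growth at infinity}

\begin{lemma}\label{growth}
$M(R)^\gamma=o(R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $M=M(R)\to\infty$. By \eqref{nd}, the positive function
$w=\ln(1+u)$ satisfies in $G$
\begin{equation}\label{eqw}
-\cL_\nu w=(m-1)|\nabla w|^2+u^p(1+u)^k|\nabla w|^{k+1}.
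\end{equation}
For $R$ large, take $x\in\overline B_R$ with $u(x)=M>u(0)$, and define
\begin{equation}\label{K}
K=\sup_{y\ne x}\frac{w(x)-w(y)}{|x-y|^\alpha}
\ge\frac{\ln(1+M)-w(0)}{R^\alpha}>0 .
\end{equation}
The quotient tends to $0$ as $y\to x$, since $w\in C^1$ and $\alpha<1$, and it
is less than $w(x)|x-y|^{-\alpha}$. So the supremum is attained at some
$y\ne x$, and $z\mapsto w(z)+h(x-z)$ has a minimum at $y$. By \eqref{cusp} we
have $\nabla w(y)=se$, hence $y\in G$, and
\[
-\cL_ew(y)\le \cL_eh(x-y)=\big(N-1-(m-1)(1-\alpha)\big)\frac sr\le N\frac sr .
\]
Insert this in \eqref{eqw} and multiply by $r/s$. Using
$rs=\alpha\,(w(x)-w(y))$ and \eqref{crit}, we find
\begin{equation}\label{key}
(m-1)\alpha\,\ln\frac{1+M}{1+u(y)}+u(y)^{p+k}(\alpha K)^k\le N .
\end{equation}
Both terms on the left are positive. The bound on the first gives $u(y)\ge cM$
for large $R$. The bound on the second then gives
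$K\le CM^{-(p+k)/k}=CM^{-\alpha\gamma}$. Here $c,C>0$ depend only on $N,m,p,q$.
Comparing with \eqref{K}, we obtain
\[
\Big(\frac{M^\gamma}{R}\Big)^{\alpha}\le\frac{C}{\ln(1+M)-w(0)}
\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The Liouville property for $q>m$}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u(x_0)>u(y_0)$ for some $x_0,y_0$. All the limits below are taken
as $R\to\infty$. Put $M=M(R)$, $\rho=(RM^\gamma)^{1/2}$ and $K=M\rho^{-\alpha}$.
By Lemma \ref{growth},
\begin{equation}\label{small}
\frac\rho R=\Big(\frac{M^\gamma}R\Big)^{1/2}\to0,\qquad
M^pK^k=\Big(\frac{M^\gamma}{R}\Big)^{(k-1)/2}\to0 .
\end{equation}
Since $M\ge u(0)>0$ and $\gamma>1$, we also have $K\to0$ and $M/R^2\to0$. Hence
the function
\begin{equation}\label{Phi}
\Phi(x,y)=u(x)-u(y)-K|x-y|^\alpha-\frac{M}{R^2}|x|^2,
\qquad (x,y)\in\overline B_R\times\R^N,
\end{equation}
is positive at $(x_0,y_0)$ for large $R$. As $u(x)-u(y)<M$, it can be positive
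only if $|x|<R$ and $0<|x-y|<\rho$. So $\Phi$ attains its maximum at a point
$(x,y)$ with these properties. From $r<\rho$ we get $s\ge\alpha M/\rho$, and
therefore, by \eqref{small},
\begin{equation}\label{err}
\frac MR=o(s),\qquad \frac M{R^2}=o\Big(\frac sr\Big).
\end{equation}

The first order conditions read
\[
\nabla u(y)=se,\qquad \nabla u(x)=se+\frac{2M}{R^2}\,x=s\,(e+o(1)).
\]
Thus for large $R$ we have $x,y\in G$, $|\nabla u(x)|\le2s$, and
$\nu:=\nabla u(x)/|\nabla u(x)|=e+o(1)$. By \eqref{nd}, \eqref{crit} and
\eqref{small},
\begin{equation}\label{low}
\cL_\nu u(x)-\cL_eu(y)\ge-M^p(2s)^{k+1}
=-2^{k+1}M^p(\alpha K)^k\,\frac sr=o\Big(\frac sr\Big).
\end{equation}

For the second order condition, let $n=(\nu+e)/|\nu+e|$ and let $S$ be the
reflection $Sz=z-2(n\cdot z)n$. Then $S\nu=-e$, and
$\theta:=(n\cdot\nu)^2=(n\cdot e)^2\to1$. The function
\[
z\mapsto\Phi(x+z,y+Sz)
=u(x+z)-u(y+Sz)-h\big(re+2(n\cdot z)n\big)-\frac M{R^2}|x+z|^2
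\]
has a local maximum at $z=0$, where we apply $\cL_\nu$. Because $S$ is
orthogonal and $S\nu=-e$, the term $u(y+Sz)$ gives $\cL_eu(y)$. By
\eqref{cusp}, the term $h(re+2(n\cdot z)n)$ has Hessian
$4\frac sr(1-(2-\alpha)\theta)\,n\otimes n$. Using \eqref{err}, we obtain
\begin{align*}
\cL_\nu u(x)-\cL_eu(y)
&\le4\big(1+(m-2)\theta\big)\big(1-(2-\alpha)\theta\big)\frac sr
+2(N+m-2)\frac M{R^2}\\
&=\big(-4(m-1)(1-\alpha)+o(1)\big)\frac sr .
\end{align*}
Since $(m-1)(1-\alpha)>0$, this contradicts \eqref{low} for large $R$. Hence
$u$ is constant. Together with Section \ref{qm}, this proves the theorem.
\end{proof}

\section{The case of a variable coefficient}\label{ext}

\begin{proof}[Proof of Theorem \ref{coef}]
The condition $m<N$ was not used above. Since $a$ is locally H\"older
continuous, $u$ is again of class $C^2$ in $G$, and \eqref{nd} is replaced by
\begin{equation}\label{two}
a_1u^p|\nabla u|^{k+1}\le-\cL_\nu u\le a_2u^p|\nabla u|^{k+1}.
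\end{equation}
The first inequality gives \eqref{key} with a factor $a_1$ in the second term,
so Lemma \ref{growth} still holds. The second inequality at $x$, together with
$\cL_eu(y)\le0$, gives \eqref{low} with a factor $a_2$. The equation is used
nowhere else.
\end{proof}

\begin{remark}
Neither inequality in \eqref{two} suffices alone. The function $e^{x_1}$
satisfies the second one. For $m=2<N$, the first one has solutions of the form
$c(1+|x|^2)^{-\beta}$ with $c,\beta>0$; see \cite[Remark 1.1]{FPS}.
\end{remark}

\end{document}
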